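\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\seg}{\mathbin{\#}}

\title[Local cohomology of finite length]{Local Cohomology of Finite Length over Rational Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every nonzero local cohomology module of a regular domain containing a field is faithful, and the same holds for strongly $F$-regular domains. We show that this fails for the corresponding singularities in characteristic zero, and that the annihilator can be as large as possible. We give a ring of invariants of a reductive group, and a Gorenstein isolated rational singularity, for which a local cohomology module is isomorphic to the residue field. We also give a factorial rational singularity with a local cohomology module of length two.
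\end{abstract}

\maketitle

\section{Introduction}

Two of the basic problems about a local cohomology module $H^i_I(R)$ are to decide when it vanishes and when it is finitely generated \cite{Hun}. For a regular domain $R$ containing a field, these are essentially one problem. By theorems of Huneke and Koh \cite{HK} in positive characteristic and Lyubeznik \cite{Lyu} in characteristic zero, $H^i_I(R)$ is either zero or faithful. A finitely generated local cohomology module is killed by a power of $I$, so for $I\neq 0$ it must vanish.

Some hypothesis on the singularities is needed for such a dichotomy. An isolated singularity $(R,\mathfrak m)$ that is not Cohen--Macaulay has a nonzero module $H^i_{\mathfrak m}(R)$ of finite length. In mixed characteristic, faithfulness can fail even over a regular ring \cite{DSZ}. In positive characteristic, however, the dichotomy extends to all strongly $F$-regular domains; see Boix and Eghbali \cite{BE}. This covers the direct summands of polynomial rings and the Gorenstein $F$-rational domains.

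In characteristic zero there has been evidence for the analogous statement. Direct summands of polynomial rings inherit the finiteness of associated primes of local cohomology \cite{NB} and the existence of Bernstein--Sato polynomials \cite{AHN}. Hochster and Jeffries \cite{HJ} proved that their \emph{highest} nonvanishing local cohomology modules are faithful. These results leave the following question open.

\begin{question}\label{q:main}
Let $R$ be a domain of finite type over a field of characteristic zero. Suppose that $R$ is a direct summand of a polynomial ring, or that $R$ is Gorenstein with rational singularities. Is every nonzero module $H^i_I(R)$ faithful? Failing that, does $H^i_I(R)$ vanish whenever it is finitely generated and $I\ne 0$?
\end{question}

We answer both parts in the negative, under either hypothesis. For an $\NN$-graded ring $R$ with $R_0=K$, we regard $K$ as the $R$-module $R/R_+$.

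\begin{theoremx}[Theorem~\ref{thm:invariants}]\label{A}
Let $K$ be a field of characteristic zero. There is a linear action of $G=\SL_2\times \mathbb{G}_m$ on a polynomial ring $S$ in eleven variables over $K$, and a prime ideal $I$ of height two in $R=S^G$, such that
\[ H^4_I(R)\cong K. \]
The ring $R$ has dimension seven and is regular away from $R_+$.
\end{theoremx}

Stronger conditions on the divisor class group do not restore the dichotomy.

\begin{theoremx}\label{B}
Let $K$ be a field of characteristic zero.
\begin{enumerate}
\item (Theorem~\ref{thm:gorenstein}) There is a Gorenstein graded $K$-algebra $R$ of dimension seven with an isolated rational singularity, and an ideal $I$, such that $H^4_I(R)\cong K$.
\item (Theorem~\ref{thm:ufd}) If $K$ has a quadratic extension, there is a Gorenstein graded $K$-algebra $R$ with rational singularities that is a unique factorization domain, and an ideal $I$, such that $H^9_I(R)\cong K^2$.
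\end{enumerate}
\end{theoremx}

The modules are unchanged on localizing or completing at $R_+$, so there are local examples as well. We do not know an earlier example of a Cohen--Macaulay ring with a nonzero finitely generated local cohomology module of positive cohomological degree. We do not settle the case of complete intersections; see Question~\ref{q:ci}.

The construction starts from the quadric $x_1u_1+\cdots+x_cu_c=0$ and the ideal $(x_1,\dots,x_c)$. For $c=2$ this is Hartshorne's example \cite{Har}. We use the lower of its two local cohomology modules. In characteristic zero, and for a suitable grading, this module is bounded below, has finite-dimensional graded pieces, and begins in a \emph{negative} degree. Its Segre product with a module that is bounded above is therefore finite-dimensional, and can be nonzero. The K\"unneth formula we use is essentially that of Goto and Watanabe \cite{GW}. Comparing weights to find the invariant part of a local cohomology module is a method from the work of Stanley \cite{Sta} and Van den Bergh \cite{VdB} on modules of covariants.

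\section{Local cohomology and Segre products}

Throughout, $K$ is a field. A \emph{graded algebra} is a finitely generated $\NN$-graded $K$-algebra $B$ with $B_0=K$. It need not be generated in degree one.

\subsection*{Local cohomology}

Let $\fb$ be an ideal of $B$, and set $U=\Spec B\smallsetminus V(\fb)$. There are isomorphisms $H^{j}(U,\OO)\cong H^{j+1}_{\fb}(B)$ for $j\geq 1$, and an exact sequence
\[ 0\to H^0_{\fb}(B)\to B\to H^0(U,\OO)\to H^1_{\fb}(B)\to 0. \]
These respect the grading when $\fb$ is homogeneous.

If $d=\dim B$, the \emph{$a$-invariant} $a(B)$ is the largest degree in which $H^d_{B_+}(B)$ is nonzero. If $B$ is Gorenstein, the graded dual of $H^d_{B_+}(B)$ is $B(a(B))$. In particular, the piece $H^d_{B_+}(B)_{a(B)}$ is then one-dimensional. For a graded complete intersection, $a(B)$ is the sum of the degrees of the equations minus the sum of the degrees of the variables. We refer to \cite[\S 3.5 and \S 3.6]{BH} for these facts.

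\subsection*{Segre products}

Let $B$ and $C$ be graded algebras, and let $M$ and $N$ be $\ZZ$-graded modules over $B$ and $C$, respectively. Their \emph{Segre product} is
\[ M\seg N=\bigoplus_{n\in\ZZ} M_n\otimes_K N_n. \]
It is a graded module over $B\seg C$.

We give an element of $B_m\otimes_K C_n$ the \emph{weight} $m-n$. Then $B\seg C$ is the weight zero part of $B\otimes_K C$. It is thus a direct summand of $B\otimes_KC$, and is itself a graded algebra.

The next two lemmas are variants of results in \cite[Chapter~4]{GW}. We include proofs, since we need supports other than the maximal ideal.

\begin{lemma}\label{lem:kunneth}
Let $\fb\subseteq B_+$ and $\fc\subseteq C_+$ be homogeneous ideals. Let $U\subseteq \Spec B$ and $V\subseteq\Spec C$ be the complements of their zero sets. Set $R=B\seg C$ and $I=\fb\seg\fc$. For $i\geq 2$, there are isomorphisms of graded $R$-modules
\[ H^i_I(R)\cong\bigoplus_{j+k=i-1} H^j(U,\OO)\seg H^k(V,\OO). \]
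The modules $H^0_I(R)$ and $H^1_I(R)$ are the kernel and cokernel of $R\to H^0(U,\OO)\seg H^0(V,\OO)$.
\end{lemma}

\begin{proof}
Set $T=B\otimes_KC$. We have $IT\subseteq \fb\otimes_K\fc$. Conversely, if $b\in\fb$ and $b'\in\fc$ are homogeneous of degrees $m$ and $n$, then $b^n\otimes (b')^m\in I$. The two ideals therefore have the same radical, and the complement of $V(IT)$ is $U\times_K V$.

Generators of $I$ have weight zero, so the \v{C}ech complex shows that $H^i_I(R)$ is the weight zero part of $H^i_{IT}(T)$. The K\"unneth isomorphism
\[ H^{i-1}(U\times_KV,\OO)\cong\bigoplus_{j+k=i-1}H^j(U,\OO)\otimes_K H^k(V,\OO) \]
is $T$-linear and preserves both gradings. Taking weight zero parts gives the statement.
\end{proof}

\begin{lemma}\label{lem:segre}
Suppose that $B$ and $C$ are Cohen--Macaulay of dimensions $d,e\geq 2$, with negative $a$-invariants. Then $B\seg C$ is Cohen--Macaulay of dimension $d+e-1$. If $B$ and $C$ are Gorenstein and $a(B)=a(C)$, then $B\seg C$ is Gorenstein.
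\end{lemma}

\begin{proof}
Set $R=B\seg C$, and apply Lemma~\ref{lem:kunneth} to $B_+$ and $C_+$. Here $H^0(U,\OO)=B$ and $H^0(V,\OO)=C$, so the local cohomology of $R$ at $R_+$ vanishes in degrees $0$ and $1$. The modules $H^d_{B_+}(B)\seg C$ and $B\seg H^e_{C_+}(C)$ vanish because the $a$-invariants are negative. Only
\[ H^{d+e-1}_{R_+}(R)\cong H^d_{B_+}(B)\seg H^e_{C_+}(C) \]
remains, which proves the first assertion. In the Gorenstein case, with common $a$-invariant $a$, the graded dual of this module is $B(a)\seg C(a)=R(a)$.
\end{proof}

\subsection*{Singularities}

We use four standard results. In the first three, $K$ has characteristic zero.
\begin{enumerate}
\item A normal Cohen--Macaulay graded algebra with an isolated singularity and negative $a$-invariant has rational singularities \cite{Fle,Wat}.
\item A product of varieties with rational singularities has rational singularities. This follows from the K\"unneth formula applied to a product of resolutions.
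\item A finitely generated $K$-algebra that is a direct summand of a finitely generated $K$-algebra with rational singularities has rational singularities \cite{Bou}.
\item A local complete intersection ring that is regular in codimension at most three is factorial \cite[XI, 3.14]{SGA2}. The same then holds for a graded complete intersection, whose class group agrees with that of its localization at the homogeneous maximal ideal.
\end{enumerate}

\section{A module that begins in negative degree}\label{sec:quadric}

In Sections~\ref{sec:quadric} through~\ref{sec:gor}, the field $K$ has characteristic zero. Fix integers $c\geq3$ and $0<\alpha<\beta$. Set
\[ P=K[x_1,\dots,x_c,u_1,\dots,u_c],\qquad f=\sum_{i=1}^c x_iu_i,\qquad A=P/(f), \]
where $\deg x_i=\alpha$ and $\deg u_i=\beta$. We write $(x)$ for the ideal generated by $x_1,\dots,x_c$ in whichever ring is under discussion. Finally, set
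\[ \nu=\beta-(c-1)\alpha. \]

\begin{lemma}\label{lem:quadric}
We have $H^j_{(x)}(A)=0$ for $j\neq c-1,c$. The module $H^{c-1}_{(x)}(A)$ vanishes in degrees less than $\nu$, and is one-dimensional in degree $\nu$.
\end{lemma}

\begin{proof}
The module $H^j_{(x)}(P)$ is zero for $j\neq c$. The long exact sequence for multiplication by $f$ gives the first assertion, along with an exact sequence
\begin{equation}\label{eq:kernel}
0\to H^{c-1}_{(x)}(A)\to H^c_{(x)}(P)(-\alpha-\beta)\xrightarrow{\ f\ } H^c_{(x)}(P).
\end{equation}

Identify $H^c_{(x)}(P)$ with the vector space $K[\xi_1,\dots,\xi_c,u_1,\dots,u_c]$ by the rule
\[ \xi_1^{a_1}\cdots\xi_c^{a_c}\,g(u)\longleftrightarrow
\left[\frac{a_1!\cdots a_c!\; g(u)}{x_1^{a_1+1}\cdots x_c^{a_c+1}}\right]. \]
Then $x_i$ acts as $\partial/\partial\xi_i$, so $f$ acts as the operator $E$ below:
\[ E=\sum_i u_i\frac{\partial}{\partial \xi_i},\qquad
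F=\sum_i \xi_i\frac{\partial}{\partial u_i},\qquad
H=[E,F]=\sum_i \Big(u_i\frac{\partial}{\partial u_i}-\xi_i\frac{\partial}{\partial \xi_i}\Big). \]
These operators define an action of $\mathfrak{sl}_2$.

Let $W_{r,s}$ be the space of forms of degree $r$ in the $\xi_i$ and degree $s$ in the $u_i$. The operator $H$ acts on $W_{r,s}$ by $s-r$, and $E$ maps $W_{r,s}$ to $W_{r-1,s+1}$. In particular, $\ker E$ is the sum of its intersections with the spaces $W_{r,s}$.

The space $\bigoplus_{r+s=n}W_{r,s}$ is a finite-dimensional representation of $\mathfrak{sl}_2$. In such a representation, an eigenvector of $H$ that is killed by $E$ has nonnegative eigenvalue. Hence $\ker E\cap W_{r,s}=0$ unless $s\geq r$.

In the middle term of \eqref{eq:kernel}, the space $W_{r,s}$ lies in degree
\[ (\alpha+\beta)-(c+r)\alpha+s\beta=\nu+s\beta-r\alpha. \]
If $s\geq r$, this is at least $\nu+s(\beta-\alpha)$, which exceeds $\nu$ unless $r=s=0$. The space $W_{0,0}$ is one-dimensional and is killed by $E$, so the second assertion follows.
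\end{proof}

All of our examples come from the following proposition.

\begin{proposition}\label{prop:main}
Let $B$ be a graded algebra containing $A$ as a graded subalgebra. Suppose that $B$ is a free $A$-module, with a basis consisting of $1$ and homogeneous elements of positive degree; we allow $B=A$. Let $C$ be a Gorenstein graded algebra of dimension $d\geq3$ with $a(C)=\nu$. Set $R=B\seg C$ and $I=(x)B\seg C_+$. Then
\[ H^{c+d-2}_I(R)\cong K, \]
and this module is concentrated in degree $\nu$.
\end{proposition}

\begin{proof}
We have $H^j_{(x)}(B)\cong H^j_{(x)}(A)\otimes_AB$, so the conclusions of Lemma~\ref{lem:quadric} hold with $B$ in place of $A$.

Let $U$ and $V$ be the complements of $V((x)B)$ and $V(C_+)$. Then $H^j(U,\OO)$ vanishes unless $j\in\{0,c-2,c-1\}$, and $H^k(V,\OO)$ vanishes unless $k\in\{0,d-1\}$. Since $d\geq 3$, the only such pair with $j+k=c+d-3$ is $(c-2,d-1)$. Lemma~\ref{lem:kunneth} gives
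\[ H^{c+d-2}_I(R)\cong H^{c-1}_{(x)}(B)\seg H^d_{C_+}(C). \]
The first factor lives in degrees at least $\nu$, and the second in degrees at most $\nu$. Each is one-dimensional in degree $\nu$. Their Segre product is therefore one-dimensional and concentrated in degree $\nu$, so it is isomorphic to $R/R_+$.
\end{proof}

\section{Rings of invariants}

Let $Y$ be a $2\times4$ matrix of indeterminates, and set $S=K[Y,z_1,z_2,z_3]$. Let $\SL_2$ act on $Y$ by left multiplication, fixing the $z_i$. Let $\mathbb{G}_m$ act with weight $3$ on the first column of $Y$, weight $2$ on the other three columns, and weight $-1$ on each $z_i$. The two actions commute, so they define an action of $G=\SL_2\times\mathbb{G}_m$.

Since $G$ is linearly reductive, $R=S^G$ is a direct summand of $S$. Write $p_{ij}$ for the minor of $Y$ on columns $i$ and $j$.

\begin{theorem}\label{thm:invariants}
The ring $R$ has dimension seven and is regular away from $R_+$. The ideal $I=(p_{23},p_{24},p_{34})S\cap R$ is a prime of height two, and $H^4_I(R)\cong K$.
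\end{theorem}

\begin{proof}
By the fundamental theorems of invariant theory for $\SL_2$, the ring $K[Y]^{\SL_2}$ is generated by the $p_{ij}$, subject to the single relation
\[ p_{34}p_{12}-p_{24}p_{13}+p_{23}p_{14}=0. \]
Set $(x_1,x_2,x_3)=(p_{34},p_{24},p_{23})$ and $(u_1,u_2,u_3)=(p_{12},-p_{13},p_{14})$. The $x_i$ have weight $4$ and the $u_i$ have weight $5$. Thus $K[Y]^{\SL_2}$ is the ring $A$ of Section~\ref{sec:quadric} with
\[ (c,\alpha,\beta)=(3,4,5),\qquad \nu=-3. \]

Let $C=K[z_1,z_2,z_3]$, with its standard grading. Then $R=A\seg C$. Since $A\otimes_KC$ is a direct summand of $S$, we also have $I=(x)A\seg C_+$. As $a(C)=-3$, Proposition~\ref{prop:main} gives $H^4_I(R)\cong K$.

By Lemma~\ref{lem:segre}, $R$ has dimension $7$, and the domain $R/I=K[u_1,u_2,u_3]\seg C$ has dimension $5$. So $I$ is a prime of height two.

The elements $b\otimes z_j^{\deg b}$, for homogeneous $b\in A_+$ and $1\le j\le 3$, generate $R_+$ up to radical. Inverting one of them gives a ring isomorphic to $A_b[z_i/z_j : i\neq j]$. This is regular, because $A$ has an isolated singularity.
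\end{proof}

\section{Gorenstein and factorial examples}\label{sec:gor}

To obtain a Gorenstein Segre product, we need the two factors to have the same $a$-invariant. We have $a(A)=-(c-1)(\alpha+\beta)$, which is smaller than $\nu$. A cyclic cover raises the $a$-invariant without changing the lowest piece of $H^{c-1}_{(x)}(A)$.

\begin{lemma}\label{lem:cover}
Suppose that $(c,\alpha,\beta)$ is $(3,4,5)$ or $(4,1,2)$, so that $\nu=-3$ or $\nu=-1$, respectively. There is a graded complete intersection $B$ of dimension $2c-1$ such that:
\begin{enumerate}
\item $B$ satisfies the hypothesis of Proposition~\ref{prop:main}, and $a(B)=\nu$;
\item $B$ is smooth over $K$ away from $B_+$, and has a rational singularity at $B_+$.
\end{enumerate}
\end{lemma}

\begin{proof}
Set $(m,\delta)=(4,5)$ in the first case and $(m,\delta)=(2,8)$ in the second. In both cases $m\delta$ is divisible by $\alpha$ and $\beta$.

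The forms $x_i^{m\delta/\alpha}$ and $u_i^{m\delta/\beta}$ have no common zero on the smooth variety $\Spec A\smallsetminus\{A_+\}$. By Bertini's theorem, a general $K$-linear combination $g$ of these forms has a smooth zero scheme there. Set
\[ B=A[t]/(t^m-g),\qquad \deg t=\delta. \]
This is a complete intersection, free over $A$ with basis $1,t,\dots,t^{m-1}$. Its $a$-invariant is $a(A)+(m-1)\delta$. This equals $-18+15=-3$ in the first case and $-9+8=-1$ in the second.

Over $\Spec A\smallsetminus\{A_+\}$, the ring $B$ defines a cyclic cover branched along a smooth divisor. The only prime over $A_+$ is $B_+$. Hence $B$ is smooth away from $B_+$, and it is normal by Serre's criterion. Since $a(B)<0$, its singularity is rational.
\end{proof}

\begin{theorem}\label{thm:gorenstein}
Let $B$ be as in Lemma~\ref{lem:cover} with $(c,\alpha,\beta)=(3,4,5)$, and let $C=K[z_1,z_2,z_3]$ have its standard grading. Then $R=B\seg C$ is a Gorenstein domain of dimension seven with an isolated rational singularity. For $I=(x)B\seg C_+$, we have $H^4_I(R)\cong K$.
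\end{theorem}

\begin{proof}
We have $a(B)=a(C)=-3$, so $R$ is Gorenstein of dimension seven by Lemma~\ref{lem:segre}. It is a direct summand of the domain $B[z_1,z_2,z_3]$, so it is a domain with rational singularities. It is regular away from $R_+$ by the last paragraph of the proof of Theorem~\ref{thm:invariants}. The final assertion is Proposition~\ref{prop:main}.
\end{proof}

For a factorial example, we take the Segre product of $B$ with itself and twist by the involution that exchanges the factors.

\begin{theorem}\label{thm:ufd}
Suppose that $K$ has a quadratic extension $L$. There is a Gorenstein graded $K$-algebra $R$ of dimension thirteen with rational singularities that is a unique factorization domain, and a homogeneous ideal $I$, such that $H^9_I(R)\cong K^2$.
\end{theorem}

\begin{proof}
Let $B$ be as in Lemma~\ref{lem:cover} with $(c,\alpha,\beta)=(4,1,2)$. Thus $\dim B=7$ and $a(B)=\nu=-1$. Set $R'=B\seg B$. By Lemma~\ref{lem:segre}, $R'$ is Gorenstein of dimension thirteen. It has rational singularities, being a direct summand of $B\otimes_KB$.

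We first compute a local cohomology module of $R'$. Set
\[ I_1=(x)B\seg B_+,\qquad I_2=B_+\seg(x)B. \]
Proposition~\ref{prop:main} gives $H^9_{I_1}(R')\cong H^9_{I_2}(R')\cong K$, both in degree $-1$.

We have $I_1\cap I_2=(x)B\seg(x)B$. The complement of $V((x)B)$ is covered by four affine open sets, so it has no cohomology above degree three. By Lemma~\ref{lem:kunneth}, $H^j_{I_1\cap I_2}(R')=0$ for $j\geq8$. The Mayer--Vietoris sequence then yields
\begin{equation}\label{eq:mv}
H^9_{I_1+I_2}(R')\cong H^9_{I_1}(R')\oplus H^9_{I_2}(R').
\end{equation}

Next we twist. Let $\lambda\mapsto\bar\lambda$ be the nontrivial automorphism of $L$ over $K$. Set $T=B\otimes_KB\otimes_KL$, and define an involution of $T$ by
\[ \sigma(b\otimes b'\otimes\lambda)=b'\otimes b\otimes\bar\lambda. \]
It changes the sign of weights, so it preserves the weight zero part $R'\otimes_KL$. It also preserves the ideal $(I_1+I_2)\otimes_KL$.

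Let $R$ and $I$ be the $\sigma$-fixed parts of this ring and this ideal. By Galois descent,
\[ R\otimes_KL\cong R'\otimes_KL, \]
and $I$ extends to $(I_1+I_2)\otimes_KL$. Hence $R$ is Gorenstein of dimension thirteen with rational singularities. By \eqref{eq:mv} and flat base change, $H^9_I(R)$ is two-dimensional over $K$ and concentrated in one degree. It is therefore isomorphic to $K^2$ as an $R$-module.

It remains to show that $R$ is factorial. The ring $T$ is a graded complete intersection over $L$ whose singular locus has codimension seven. It is thus a unique factorization domain, and its group of units is $L^\times$. Every factor of a nonzero element of weight zero is homogeneous with respect to weight.

Let $\pi$ be a prime element of $T$ that is homogeneous with respect to weight. We attach to it an element $N(\pi)\in R$.
\begin{itemize}
\item If $\sigma(\pi)$ is not an associate of $\pi$, set $N(\pi)=\pi\sigma(\pi)$. This is fixed by $\sigma$ and has weight zero.
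\item If $\sigma(\pi)=\lambda\pi$ with $\lambda\in L^\times$, then $\pi$ has weight zero and $\lambda\bar\lambda=1$. By Hilbert's Theorem~90, some associate of $\pi$ is fixed by $\sigma$. Let $N(\pi)$ be such an associate.
\end{itemize}

Suppose that $\pi$ divides an element $g\in R$ in $T$. Then so does $\sigma(\pi)$, and hence so does $N(\pi)$. The quotient $g/N(\pi)$ is fixed by $\sigma$ and has weight zero, so it lies in $R$. This shows that $N(\pi)R=\pi T\cap R$, so $N(\pi)$ is a prime element of $R$.

By induction on the number of prime factors in $T$, every nonzero element of $R$ is an element of $K^\times$ times a product of elements $N(\pi)$. Thus $R$ is factorial.
\end{proof}

\begin{remark}
Theorem~\ref{thm:ufd} applies to $K=\mathbb{Q}$ and $K=\mathbb{R}$. Taking $K=\mathbb{C}(s)$ and localizing at $R_+$ gives a factorial local example essentially of finite type over $\mathbb{C}$.
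\end{remark}

\section{Comparison with positive characteristic}

The ring of Theorem~\ref{thm:invariants} can be defined over any field. The bound in Lemma~\ref{lem:quadric} fails in every positive characteristic, as the theorem for strongly $F$-regular rings requires.

\begin{proposition}
Let $K$ have characteristic $p>0$. Define $A$ as in Section~\ref{sec:quadric} with $(c,\alpha,\beta)=(3,4,5)$, and let $C=K[z_1,z_2,z_3]$ have its standard grading. Set $R=A\seg C$ and $I=(x)A\seg C_+$. Then $H^4_I(R)$ is nonzero in degree $-3p^e$ for every $e\geq0$. In particular, it is not finitely generated.
\end{proposition}

\begin{proof}
The sequence \eqref{eq:kernel} and Lemma~\ref{lem:kunneth} hold over any field, so we still have
\[ H^4_I(R)\cong H^2_{(x)}(A)\seg H^3_{C_+}(C). \]
For $q=p^e$, consider the class
\[ \eta_q=\left[\frac{f^{q-1}}{(x_1x_2x_3)^q}\right]\in H^3_{(x)}(P). \]
It is nonzero, since the monomial $(x_1u_1)^{q-1}$ occurs in $f^{q-1}$ and does not lie in $(x_1^q,x_2^q,x_3^q)$. It is killed by $f$, since $f^q=\sum_i x_i^qu_i^q$.

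By \eqref{eq:kernel}, $\eta_q$ defines a nonzero element of $H^2_{(x)}(A)$ of degree $9(q-1)-12q+9=-3q$. The module $H^3_{C_+}(C)$ is nonzero in this degree as well.
\end{proof}

Our examples arise as quotients of complete intersections by a torus, and the quotient is essential to the argument: it discards all but finitely many graded pieces of a local cohomology module. The method therefore does not decide the following.

\begin{question}\label{q:ci}
Let $R$ be a complete intersection domain of arbitrary codimension that contains a field. Is every nonzero local cohomology module $H^i_I(R)$ faithful?
\end{question}

\begin{thebibliography}{SGA2}

\bibitem[AHN]{AHN} J.~\`Alvarez Montaner, C.~Huneke, and L.~N\'u\~nez-Betancourt, \emph{$D$-modules, Bernstein--Sato polynomials and $F$-invariants of direct summands}, Adv. Math. \textbf{321} (2017), 298--325.

\bibitem[BE]{BE} A.~F.~Boix and M.~Eghbali, \emph{Annihilators of local cohomology modules and simplicity of rings of differential operators}, Beitr. Algebra Geom. \textbf{59} (2018), 665--684; correction, ibid., 685--688.

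\bibitem[Bou]{Bou} J.-F.~Boutot, \emph{Singularit\'es rationnelles et quotients par les groupes r\'eductifs}, Invent. Math. \textbf{88} (1987), 65--68.

\bibitem[BH]{BH} W.~Bruns and J.~Herzog, \emph{Cohen--Macaulay rings}, revised edition, Cambridge University Press, 1998.

\bibitem[DSZ]{DSZ} R.~Datta, N.~Switala, and W.~Zhang, \emph{Annihilators of $D$-modules in mixed characteristic}, arXiv:1907.09948.

\bibitem[Fle]{Fle} H.~Flenner, \emph{Rationale quasihomogene Singularit\"aten}, Arch. Math. \textbf{36} (1981), 35--44.

\bibitem[GW]{GW} S.~Goto and K.-i.~Watanabe, \emph{On graded rings, I}, J. Math. Soc. Japan \textbf{30} (1978), 179--213.

\bibitem[SGA2]{SGA2} A.~Grothendieck, \emph{Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux}, North-Holland, 1968.

\bibitem[Har]{Har} R.~Hartshorne, \emph{Affine duality and cofiniteness}, Invent. Math. \textbf{9} (1970), 145--164.

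\bibitem[HJ]{HJ} M.~Hochster and J.~Jeffries, \emph{Faithfulness of top local cohomology modules in domains}, arXiv:1909.08770.

\bibitem[Hun]{Hun} C.~Huneke, \emph{Problems on local cohomology}, in Free resolutions in commutative algebra and algebraic geometry (Sundance, 1990), Jones and Bartlett, 1992, 93--108.

\bibitem[HK]{HK} C.~Huneke and J.~Koh, \emph{Cofiniteness and vanishing of local cohomology modules}, Math. Proc. Cambridge Philos. Soc. \textbf{110} (1991), 421--429.

\bibitem[Lyu]{Lyu} G.~Lyubeznik, \emph{Finiteness properties of local cohomology modules (an application of $D$-modules to commutative algebra)}, Invent. Math. \textbf{113} (1993), 41--55.

\bibitem[NB]{NB} L.~N\'u\~nez-Betancourt, \emph{Local cohomology properties of direct summands}, J. Pure Appl. Algebra \textbf{216} (2012), 2137--2140.

\bibitem[Sta]{Sta} R.~P.~Stanley, \emph{Linear Diophantine equations and local cohomology}, Invent. Math. \textbf{68} (1982), 175--193.

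\bibitem[VdB]{VdB} M.~Van den Bergh, \emph{Cohen--Macaulayness of modules of covariants}, Invent. Math. \textbf{106} (1991), 389--409.

\bibitem[Wat]{Wat} K.-i.~Watanabe, \emph{Rational singularities with $k^*$-action}, in Commutative algebra (Trento, 1981), Lecture Notes in Pure and Appl. Math. \textbf{84}, Dekker, 1983, 339--351.

\end{thebibliography}

\end{document}
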